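\documentclass[12pt,a4paper]{article}
\usepackage[textwidth=16cm,textheight=24cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\sD}{\mathscr D}
\newcommand{\sI}{\mathscr I}
\newcommand{\sJ}{\mathscr J}
\newcommand{\CC}{\mathscr C}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfD}{\mathsf D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bn}{\overline\nabla}
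\newcommand{\weak}{\rightharpoonup}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\par\medskip\textit{#1}\ }
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{On irreversible origins of\\ generalized gradient structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A thin layer or a high barrier turns the quadratic gradient structure of a
diffusion equation into one of cosh type. Liero, Mielke, Peletier, and Renger
showed this for two reversible diffusions and asked how generally such limits
commute with large deviations.

We answer the question for Markov processes with an invariant probability
measure, without assuming detailed balance. If the observed variables are
equicontinuous in time, then De Giorgi's dissipation functionals have a
$\Gamma$-limit obeying the chain-rule inequality exactly when the semigroups
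and their adjoints converge strongly. The limit is then always the
large-deviation structure. If the criterion fails, hidden variables restore it
along a subsequence.

We deduce both cosh limits for particles with inertia, whose evolution is not a
gradient flow. Along subsequences, the membrane limit holds for every layer of
vanishing mass, and the reaction-diffusion limit holds for every Lipschitz
potential in any dimension, every friction, and every time scale.
\end{abstract}

\section{Introduction}

We consider Kolmogorov forward equations with a small parameter $\eps$ and ask
what becomes of their variational structure as $\eps\to0$. Under detailed
balance such an equation is generated by a gradient system (GS). The energy
$\cE$ is the relative entropy, and the dissipation potential $\cR$ is read off
from the large deviations of many independent copies of the process
\cite{MPR14}. Solutions are characterized by the \emph{energy-dissipation
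principle} (EDP)
\begin{equation}\label{eq:EDP}
\cE(u(T))+\sD(u)\le\cE(u(0)),\qquad
\sD(u)=\int_0^T\cR(u,\dot u)+\cR^*\big(u,-\mathrm D\cE(u)\big)\dd t .
\end{equation}
Diffusion contributes quadratic terms to $\cR^*$. Jumps contribute the function
\[
\CC^*(\xi)=4\big(\cosh(\xi/2)-1\big),
\]
whose Legendre transform we denote by $\CC$.

Liero, Mielke, Peletier, and Renger \cite{LMPR17} obtained $\CC^*$ from a
quadratic potential by passing to the limit in De Giorgi's functional $\sD$, a
procedure they call EDP-convergence. Their Theorem 4.1 turns a thin layer into a
membrane. Their Theorem 5.2 turns overdamped diffusion along a one-dimensional
reaction path, with two nondegenerate wells and a nondegenerate barrier, into a
reaction-diffusion system. In both cases the limit is the large-deviation
structure of the limit process. They left open how general this commutation is.

Further examples have been treated since. Peletier and Schlichting \cite{PS23}
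give a full proof of the one-dimensional barrier limit with tilted energies,
building on \cite{AMPSV12}. Thin layers are studied in \cite{FL21,FM26} and fast
linear reactions in \cite{MS20}. For overdamped reaction coordinates in several
dimensions, \cite{ET16,ST20} prove convergence of solutions. All these works
start from a gradient flow. There are also results on limits of large-deviation
rate functionals that need no reversibility, see
\cite{Mar18,Kra19,DLPS17}. These do not give the limit of $\sD$, which differs
from twice the rate functional by energies that are only lower semicontinuous.
Example \ref{ex:four} shows that the difference matters.

Detailed balance already fails in Kramers' original model of a reaction
\cite{Kra40}, where the reaction coordinate $y$ has a momentum $p$. With
diffusion in a physical variable $x$, friction $\gamma_\eps$, and time scale
$\tau_\eps$, the equation is
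\begin{equation}\label{eq:Kramers}
\dot u=m_\Omega\Delta_xu+\tau_\eps\Big({-}p\cdot\nabla_yu+\nabla V(y)\cdot\nabla_pu
+\gamma_\eps\Div_p\big(pu+\eps\nabla_pu\big)\Big).
\end{equation}
It obeys \eqref{eq:EDP} if $\dot u$ is replaced by the derivative along the
Hamiltonian flow, cf.\ \cite{DPZ13}, with
\begin{equation}\label{eq:Rkin}
\cR^*_\eps(u,\xi)=\int\Big(\frac{m_\Omega}2|\nabla_x\xi|^2
+\frac{\tau_\eps\gamma_\eps\eps}2|\nabla_p\xi|^2\Big)u\dd x\dd y\dd p .
\end{equation}
This potential vanishes for every force $\xi=\xi(y)$. A reaction term can
therefore arise only through the Hamiltonian part, and the minimization along the
reaction path used in \cite{AMPSV12,LMPR17,PS23} is not available.

Our first result, Theorem \ref{th:main}, is a necessary and sufficient condition
for the commutation, with or without detailed balance. Under an equicontinuity
assumption on the observed variables, three properties are equivalent:
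\begin{itemize}\itemsep0pt
\item the semigroups \emph{and their adjoints} converge strongly;
\item both evolutions keep well-prepared data well prepared;
\item $\sD_\eps$ has a $\Gamma$-limit $\sD_0$ with
$\sD_0(u)\ge|\cE(u(T))-\cE(u(0))|$.
\end{itemize}
Nothing else is assumed about $\sD_0$, yet it must be the large-deviation
functional of a Markov process. Theorem \ref{th:hidden} covers the remaining
cases: along a subsequence the $\Gamma$-limit always exists and is the
contraction of such a functional from a larger state space.

We then extend both limit theorems of \cite{LMPR17} to particles with inertia,
and add recovery sequences to the lower bound. Theorem \ref{th:membrane} gives
the membrane limit for arbitrary layers of vanishing mass. Theorem
\ref{th:reaction} gives the reaction-diffusion limit of \eqref{eq:Kramers} for
every Lipschitz potential on a torus or a box of any dimension, every
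$\gamma_\eps\in{]0,\infty]}$, and every $\tau_\eps$. In this generality one has
to pass to subsequences. For two wells, Corollary \ref{co:two} gives for each
friction the time scale on which the whole family converges to the GS of
\cite[Thm.\,5.2]{LMPR17}. That theorem is the case $\gamma_\eps=\infty$ on an
interval.

We determine this time scale as a relaxation time and prove its Arrhenius law,
but we do not evaluate its prefactor for finite friction. For prefactors see
\cite{HHS11,BLM22,LRS25} (Morse potentials, fixed friction) and \cite{MM86} (weak
friction). None of these results is used here. As in \cite{LMPR17}, the potential
$V$ does not depend on $x$.

\section{Markov processes and De Giorgi's functional}

\subsection{The energy-dissipation principle without detailed balance}

A \emph{Markov system} $(S,\pi,P)$ consists of a Polish space $S$, a probability
measure $\pi$, and a strongly continuous semigroup $(P_t)$ of positivity
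preserving operators on $L^2(\pi)$ with $P_t1=P_t^*1=1$. We write
$\la g,f\ra=\int gf\dd\pi$ and $\|\cdot\|$ for the norm of $L^2(\pi)$. Of the
associated stationary process $(X_t)$ we use only the finite-dimensional
distributions. The quantity
$\omega(g,t):=\la g,g-P_tg\ra=\frac12\mathbb E|g(X_t)-g(X_0)|^2$ satisfies
\begin{equation}\label{eq:omega}
\tfrac12\|P_tg-g\|^2\le\omega(g,t)\le\|g\|\,\|P_tg-g\|,
\quad\text{and likewise with }P^*_t.
\end{equation}

States are probability densities $f$ with respect to $\pi$, and
$\cE(f)=\la\log f,f\ra$. A \emph{curve} is a map $t\mapsto f(t)$ on $[0,T]$ that
is weakly continuous in $L^1(\pi)$ and has bounded energy. It is a
\emph{solution} if $f(t)=P_t^*f(0)$. Let $\cB$ be the set of positive functions
with bounded logarithm. We define
\begin{equation}\label{eq:I}
\begin{aligned}
\sI(f)&=\sup\sum_{i=1}^N\la\log a_i,f(t_i)\ra-\la\log P_{t_i-t_{i-1}}a_i,f(t_{i-1})\ra,\\
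\sI^\dagger(f)&=\sup\sum_{i=1}^N\la\log b_i,f(t_{i-1})\ra-\la\log P^*_{t_i-t_{i-1}}b_i,f(t_i)\ra,
\end{aligned}
\end{equation}
with suprema over partitions $0=t_0<\dots<t_N=T$ and $a_i,b_i\in\cB$. By the
semigroup property, each such sum can also be written on any finer partition.
The functional $\sI$ is the usual projective-limit form of the rate functional of
the empirical process \cite{DG87,FK06}, and $\sI^\dagger$ is that of the
time-reversed process. We call
\[
\sD:=\sI+\sI^\dagger
\]
\emph{De Giorgi's functional}. Proposition \ref{pr:explicit} justifies the name.

A \emph{tilt} $\zeta$ is a partition together with bounded functions
$\zeta_0,\dots,\zeta_N$. We put
\[
\zeta[f]=\sum_i\la\zeta_i,f(t_i)\ra,\qquad
Z(\zeta)=\mathbb E\,\ee^{\sum_i\zeta_i(X_{t_i})},\qquad
\sJ(f)=\sup_\zeta\big(\zeta[f]-\log Z(\zeta)\big).
\]
Let $f^\zeta(t)$ be the density of $X_t$ after reweighting the process by
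$\ee^{\sum_i\zeta_i(X_{t_i})}/Z(\zeta)$. By the Markov property there are
$a_i,b_i\in\cB$ with
\begin{equation}\label{eq:product}
f^\zeta(t)=(P_{t_i-t}a_i)\,(P^*_{t-t_{i-1}}b_i)\qquad\text{for }t\in[t_{i-1},t_i].
\end{equation}
They arise from constants by finitely many multiplications with the
$\ee^{\zeta_k}$ and applications of $P$ or $P^*$. The next lemma is an elementary
version of entropy minimization with prescribed marginals and of its behavior
under time reversal, cf.\ \cite{Fol86,CL94}.

\begin{lemma}\label{le:dual}
Every curve $f$ has the following properties.
\begin{enumerate}\itemsep0pt
\item[(a)] $\cE(f(0))+\sI(f)=\cE(f(T))+\sI^\dagger(f)=\sJ(f)\ge\sup_t\cE(f(t))$.
In particular,
\begin{equation}\label{eq:2J}
2\sJ(f)=\cE(f(0))+\cE(f(T))+\sD(f).
\end{equation}
\item[(b)] $\sD(f)\ge|\cE(f(T))-\cE(f(0))|$, and
$\cE(f(T))+\sD(f)\le\cE(f(0))$ holds if and only if $f$ is a solution.
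\item[(c)] For bounded $g$, $s<t$, and $\lambda>0$ we have
$|\la g,f(t)-f(s)\ra|\le\sJ(f)/\lambda+C\omega(g,t{-}s)$, where $C$ depends only
on $\lambda$ and a bound for $|g|$.
\item[(d)] Let $\sJ(f)<\infty$. Given a partition, bounded functions
$e_1,\dots,e_l$, and $\delta>0$, there is a tilt with
$\zeta_i\in\operatorname{span}(e_k)$ such that $\sJ(f^\zeta)\le\sJ(f)$ and
$|\la e_k,f^\zeta(t_i)-f(t_i)\ra|\le\delta$ for all $i,k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The relations $a_N=\ee^{\zeta_N}$ and
$a_{i-1}=\ee^{\zeta_{i-1}}P_{t_i-t_{i-1}}a_i$ define a bijection between tilts on
a given partition and $\cB^{N+1}$, and $Z(\zeta)=\int a_0\dd\pi$. Hence
$\zeta[f]-\log Z(\zeta)$ is the first sum in \eqref{eq:I} plus
$\la\log a_0,f(0)\ra-\log\int a_0\dd\pi$. The supremum of the latter expression
over $a_0$ is $\cE(f(0))$. Reversing time gives the second identity. Tilts with
only one nonzero $\zeta_i$ give the inequality.

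(b) By (a), the two numbers $\sD(f)\pm(\cE(f(T))-\cE(f(0)))$ equal $2\sI(f)$ and
$2\sI^\dagger(f)$, which are nonnegative. For a solution, Jensen's inequality
$\log P_ta\ge P_t\log a$ gives $\sI(f)=0$. Conversely, $\sI(f)=0$ implies
$\la sg,f(t)\ra\le\la\log P_t\ee^{sg},f(0)\ra$ for bounded $g$ and $s\in\R$.
Differentiating at $s=0$ gives $f(t)=P_t^*f(0)$.

(c) Use the tilts $\pm\lambda(g(X_t)-g(X_s))$. They have mean zero, and
$\ee^r\le1+r+Cr^2$ on bounded sets.

(d) Jensen's inequality for the reweighted process gives
$\log Z(\zeta')-\log Z(\zeta)\ge\zeta'[f^\zeta]-\zeta[f^\zeta]$ for all tilts
$\zeta'$. Thus
\begin{equation}\label{eq:Jtilt}
\sJ(f^\zeta)=\zeta[f^\zeta]-\log Z(\zeta).
\end{equation}
Write $\zeta_i=\sum_k\vartheta_{ik}e_k$ and
$\Phi(\vartheta)=\zeta[f]-\log Z(\zeta)$. Then $\Phi(0)=0$, $\Phi\le\sJ(f)$, and
$\partial_{ik}\Phi=\la e_k,f(t_i)-f^\zeta(t_i)\ra$. For $r>0$ let $\vartheta$
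maximize $\Phi-\frac r2|\vartheta|^2$. Then $\nabla\Phi=r\vartheta$ and
$r|\vartheta|^2\le2\sJ(f)$, so $|\nabla\Phi|\le\delta$ if $r$ is small. Finally,
\eqref{eq:Jtilt} gives
$\sJ(f^\zeta)=\Phi-\vartheta\cdot\nabla\Phi\le\Phi\le\sJ(f)$.
\end{proof}

\subsection{Transport, diffusion, and jumps}\label{ss:models}

All systems in Sections \ref{se:membrane} and \ref{se:reaction} belong to one of
two classes. In both, $\Omega\subset\R^d$ is a bounded Lipschitz domain.

\emph{Kinetic systems.} Here $S=\Omega\times\Upsilon\times\R^N$ with a flat
$N$-dimensional torus $\Upsilon$; the factor $\Omega$ may be absent. The density
of $\pi$ is proportional to $\ee^{-H/\eps}$, where $H=V(y)+|p|^2/2$ and $V$ is
Lipschitz. We put $\sfT=\tau(p\cdot\nabla_y-\nabla V\cdot\nabla_p)$,
$\nabla=(\nabla_x,\nabla_p)$, and $\kappa=0$. We also allow $\Upsilon$ to be a box
with specular reflection. This means that $V$ is extended evenly to a torus of
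twice the size, and that only functions invariant under the reflections
$(y_i,p_i)\mapsto(-y_i,-p_i)$ are considered.

\emph{Reaction-diffusion systems.} Here $S=\Omega\times\{0,\dots,n\}$, where
$\Omega$ may carry an additional torus factor. The density of $\pi$ has a
Lipschitz logarithm, $\sfT=0$, and $\nabla$ is the full gradient. Jumps are
described by a measure $\kappa$ on the pairs $(z,z')=((x,j),(x,k))$ with $j<k$ and
$x\in\overline\Omega$. It is bounded by a multiple of the volume measure plus the
surface measure of $\partial\Omega$.

Let $\sigma$ be a measurable symmetric matrix field that is bounded and uniformly
positive. Write $|v|_\sigma^2=v\cdot\sigma v$, $\bn g=g(z')-g(z)$, and
$\bar f=\sqrt{f(z)f(z')}$. The generator $\cL$ is given by
\[
\la\cL f,g\ra=\la\sfT f,g\ra-\fa(f,g),\qquad
\fa(f,g)=\int\nabla f\cdot\sigma\nabla g\dd\pi+\int\bn f\,\bn g\dd\kappa .
\]
We recall in Appendix \ref{app} why this defines a Markov system. The dual
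dissipation potential is
\[
\cR^*(f,\xi)=\frac12\int|\nabla\xi|_\sigma^2f\dd\pi+\int\bar f\,\CC^*(\bn\xi)\dd\kappa,
\]
so that $\cR^*(f,-\log f)=2\fa(\sqrt f,\sqrt f)$. The last quantity is understood
to be $\infty$ unless $\nabla\sqrt f\in L^2(\pi)$.

\begin{proposition}\label{pr:explicit}
For these systems and every curve $f$,
\begin{equation}\label{eq:DG}
\sD(f)=\inf_{v,B}\int_0^T\Big[\frac12\int|v|^2_\sigma f\dd\pi
+\int\bar f\,\CC(B/\bar f)\dd\kappa+2\fa(\sqrt f,\sqrt f)\Big]\dd t .
\end{equation}
The infimum runs over all $(v,B)$ that satisfy the continuity equation
\begin{equation}\label{eq:CE}
\la\chi,f\ra\Big|_0^T=\int_0^T\Big[\la\partial_t\chi+\sfT\chi+v\cdot\sigma\nabla\chi,f\ra
+\int B\,\bn\chi\dd\kappa\Big]\dd t
\end{equation}
for all $\chi$ that are smooth up to the boundary and vanish for large $|p|$.
\end{proposition}

Here $\bar f\,\CC(B/\bar f):=\sup_\xi(B\xi-\bar f\,\CC^*(\xi))$. Thus $\sD$ is the
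functional in \eqref{eq:EDP}, with $\cR$ expressed through fluxes and with $\dot f$
replaced by $\dot f+\sfT f$. The proof is given in Appendix \ref{app}.

\section{Evolutionary $\Gamma$-convergence of Markov systems}

\subsection{Notions of convergence}

Let $(S_\eps,\pi_\eps,P^\eps)$ be Markov systems, with $\eps$ running through a
sequence that tends to $0$. They are observed through measurable maps
$\Pi_\eps:S_\eps\to S$ into a compact metric space. For $g\in C(S)$ we write
$g_\eps=g\circ\Pi_\eps$. Throughout this section we assume
\begin{equation}\label{eq:T}
(\Pi_\eps)_\#\pi_\eps\to\pi\ \text{narrowly},\qquad
\lim_{t\to0}\,\limsup_{\eps\to0}\,\sup_{s\le t}\omega_\eps(g_\eps,s)=0
\ \text{ for all }g\in C(S).
\end{equation}
The first condition always holds along a subsequence. The second says that the
observed variables do not oscillate infinitely fast.

For states we write $f_\eps\weak f$ if $\sup_\eps\cE_\eps(f_\eps)<\infty$ and
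$\la g_\eps,f_\eps\ra\to\la g,f\ra$ for all $g\in C(S)$. For curves we require
this for every $t$, with an energy bound that is uniform in $t$. As is well known,
$\cE_\eps$ $\Gamma$-converges to $\cE$. The lower bound follows from
$\cE(f)=\sup_{g\in C(S)}(\la g,f\ra-\log\int\ee^g\dd\pi)$. For the upper bound
one normalizes $f\circ\Pi_\eps$ if $f$ is positive and continuous, and then argues
by density. We call $f_\eps\weak f$ \emph{well prepared} if
$\cE_\eps(f_\eps)\to\cE(f)$.

We say that $\sD_\eps$ \emph{$\Gamma$-converges} to $\sD_0$ if for every curve $f$
\[
\sD_0(f)=\inf_{f_\eps\weak f}\liminf_{\eps\to0}\sD_\eps(f_\eps)
=\inf_{f_\eps\weak f}\limsup_{\eps\to0}\sD_\eps(f_\eps).
\]
Every curve is a limit of curves with well-prepared end points: interpolate
well-prepared states affinely on partitions that are refined slowly enough. In
particular, $\Gamma$-convergence is inherited by subsequences.

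Lemma \ref{le:dual}(a),(c), condition \eqref{eq:T}, and the Arzel\`a--Ascoli
theorem give \emph{compactness}: curves with bounded $\sJ_\eps(f_\eps)$ have a
convergent subsequence. By \eqref{eq:2J} this applies whenever energies and
dissipations are bounded. Thus a lower bound for $\sD_\eps$ in our sense also holds
under the weak$^*$ convergence in time used in \cite{LMPR17}.

Finally, uniformly bounded functions $a_\eps$ on $S_\eps$ \emph{converge strongly}
to $a\in L^\infty(\pi)$ if $\|a_\eps-g_\eps\|\to\|a-g\|$ for all $g\in C(S)$, cf.\
\cite{KS03}. Approximating $a$ by continuous functions, one sees that every $a$ is
a strong limit of functions with the same upper and lower bounds, and that strong
convergence is preserved by sums, products, and Lipschitz functions. The entropy
inequality $\la\lambda|a|,f\ra\le\cE(f)+\log\int\ee^{\lambda|a|}\dd\pi$ shows in
the same way that
\begin{equation}\label{eq:pair}
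a_\eps\to a\text{ strongly and }f_\eps\weak f\quad\Longrightarrow\quad
\la a_\eps,f_\eps\ra\to\la a,f\ra .
\end{equation}

\subsection{A necessary and sufficient condition}

\begin{theorem}[Criterion for EDP-convergence]\label{th:main}
Under \eqref{eq:T} the following statements are equivalent.
\begin{enumerate}\itemsep0pt
\item[(A)] There is a Markov system $(S,\pi,P)$ such that
$P^\eps_tg_\eps\to P_tg$ and $P^{\eps*}_tg_\eps\to P^*_tg$ strongly for all
$g\in C(S)$ and $t\ge0$.
\item[(B)] If $f_\eps$ is well prepared, then for every $t$ the states
$P_t^{\eps*}f_\eps$ and $P_t^\eps f_\eps$ converge and are well prepared.
\item[(C)] For every $T$ the functionals $\sD_\eps$ $\Gamma$-converge to some
$\sD_0$ that satisfies the chain-rule inequality
$\sD_0(f)\ge|\cE(f(T))-\cE(f(0))|$.
\end{enumerate}
In this case $\sD_0$ is De Giorgi's functional $\sD$ of $(S,\pi,P)$. Every curve
$f$ is the limit of curves $f_\eps$ with well-prepared end points and
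$\sD_\eps(f_\eps)\to\sD(f)$. Moreover, $f_\eps\weak f$ implies
$P^{\eps*}_tf_\eps\weak P_t^*f$, whether or not the states $f_\eps$ are well
prepared.
\end{theorem}

We then say that the systems \emph{EDP-converge} to $(S,\pi,P)$. This includes the
three requirements of \cite[Def.\,3.2]{LMPR17}. The inequality in (C) holds for
every GS with an even dissipation potential and a chain rule. So no such GS can
appear in the limit, unless its functional is the large-deviation one.

\begin{proof}
\textit{Step 1. (A) implies the lower bound:}\ Since the semigroups are
contractions, (A) extends from $g_\eps$ to all strongly convergent families.
Approximate each $a_i\in\cB$ in \eqref{eq:I} strongly, with the same bounds. By
\eqref{eq:pair} every term of the sum converges, so $f_\eps\weak f$ implies
$\liminf\sI_\eps(f_\eps)\ge\sI(f)$. The same holds for $\sI^\dagger$, hence for
$\sD$. The last assertion of the theorem, and its analog for $P^\eps_t$, follow
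from \eqref{eq:pair} by duality, because neither evolution increases the energy.

\step{Step 2. (A) implies the upper bound:}
By Step 1 we may assume $\sD(f)<\infty$. Let $(e_k)$ be dense in $C(S)$. Let
$\zeta$ be the tilt from Lemma \ref{le:dual}(d) for $t_i=iT/N$, the functions
$e_1,\dots,e_N$, and $\delta=1/N$. We tilt the $\eps$-systems by
$\zeta_i\circ\Pi_\eps$. By (A) and \eqref{eq:product} we have
$Z_\eps(\zeta)\to Z(\zeta)$ and $f_\eps^\zeta(t)\to f^\zeta(t)$ strongly. Hence
\eqref{eq:Jtilt} gives $\sJ_\eps(f^\zeta_\eps)\to\sJ(f^\zeta)\le\sJ(f)$.

Letting $N=N(\eps)\to\infty$ slowly, we obtain curves $f_\eps$ with
$\limsup\sJ_\eps(f_\eps)\le\sJ(f)$ and
\[
\big|\la e_k\circ\Pi_\eps,f_\eps(t_i)\ra-\la e_k,f(t_i)\ra\big|\le2/N
\qquad\text{for }i,k\le N .
\]
Lemma \ref{le:dual}(a),(c) and \eqref{eq:T} give $f_\eps\weak f$. Each of the three
terms on the right of \eqref{eq:2J} satisfies the lower bound, and their sum
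satisfies the upper bound. So each term converges. With Lemma \ref{le:dual}(b) this
proves (C), with $\sD_0=\sD$.

\step{Step 3. (B) implies (A):}
Let $g\in C(S)$ be positive. The normalized functions $g_\eps$ are well prepared.
Their images $a_\eps$ under $P_t^\eps$ or $P^{\eps*}_t$ lie between two positive
constants $c$ and $C$ and are well prepared, with some limit $a$. For $g'\in C(S)$
with $c\le g'\le C$, uniform convexity of $r\log r$ gives
\[
\frac{\|a_\eps-g'_\eps\|^2}{2C}\le\int\Big(a_\eps\log\frac{a_\eps}{g'_\eps}-a_\eps+g'_\eps\Big)\dd\pi_\eps
\ \longrightarrow\ \int\Big(a\log\frac a{g'}-a+g'\Big)\dd\pi .
\]
Letting $g'\to a$ in $L^2(\pi)$ shows that $a_\eps\to a$ strongly.

By linearity, $P^\eps_tg_\eps$ and $P_t^{\eps*}g_\eps$ thus have strong limits for
all $g\in C(S)$. These define mutually adjoint positive contractions $P_t$ and
$P_t^*$ on $L^2(\pi)$ that fix the constants. The convergence extends to strongly
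convergent data, so the semigroup law passes to the limit. Strong continuity
follows from \eqref{eq:omega} and \eqref{eq:T}. Note that this step needs (B) only
for a countable dense set of positive $g$.

\step{Step 4. (C) implies (A) and (B):}
Suppose that solutions $f_\eps$ with well-prepared initial states converge to $f$
along a subsequence. Then (C) on $[0,t]$ and Lemma \ref{le:dual}(b) give
\begin{equation}\label{eq:energies}
\cE(f(0))-\cE(f(t))\le\sD_0(f)\le\liminf\big(\cE_\eps(f_\eps(0))-\cE_\eps(f_\eps(t))\big).
\end{equation}
So $f_\eps(t)$ is well prepared. The same argument applies to the curves
$s\mapsto P^\eps_{t-s}f_\eps(0)$, with the other sign in the chain-rule inequality.

Solutions satisfy $\sJ_\eps(f_\eps)=\cE_\eps(f_\eps(0))$. By compactness and a
diagonal argument, every subsequence therefore has a further subsequence along
which both evolutions converge for the countably many data of Step 3. Along it
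(A) holds with some $P$, and Steps 1 and 2 give $\sD=\sD_0$. By Lemma
\ref{le:dual}(b), $P$ is determined by $\sD_0$. Hence (A) holds for the whole
sequence. Now (B) follows from Step 1 and \eqref{eq:energies}.
\end{proof}

Under detailed balance we have $\|P^\eps_tg_\eps\|^2=\la g_\eps,P^\eps_{2t}g_\eps\ra$,
so weak convergence to a semigroup already gives (A). In general even exact
agreement of the observed processes is not enough.

\begin{example}[The adjoint is needed]\label{ex:four}
Let $S_\eps$ consist of the four points $s_1+\eps s_2$ with $s_1,s_2=\pm1$, let
$\pi_\eps$ be uniform, and let $\Pi_\eps=s_1$. At rate $2$ the pair $(s_1,s_2)$
jumps to $(s,s_1)$, where $s$ is a fair random sign. The observed process is
exactly the reversible two-state chain with flip rate $1$, so
$P^\eps_tg_\eps=(P_tg)_\eps$. However, the solution starting from $1+s_1$ is
\[
f_\eps(t)=1+\ee^{-2t}(s_1+2ts_2),\qquad\text{with limit }f(t)=1+\ee^{-2t}s_1 .
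\]
By strict convexity, $\cE_\eps(f_\eps(T))$ exceeds $\cE(f(T))$ by an amount
independent of $\eps$. Hence $\lim\sD_\eps(f_\eps)<\sD(f)$, and the lower bound
fails.
\end{example}

Mechanical systems have a symmetry that rules out this behavior.

\begin{corollary}\label{co:flip}
Let $\iota_\eps$ be measure preserving involutions with
$\Pi_\eps\circ\iota_\eps=\Pi_\eps$ and
$P_t^{\eps*}a=(P^\eps_t(a\circ\iota_\eps))\circ\iota_\eps$. Then it suffices to
check (A) or (B) for one of the two evolutions, and the limit satisfies detailed
balance.
\end{corollary}

\begin{proof}
Composition with $\iota_\eps$ changes neither energies nor weak or strong limits,
and $g_\eps\circ\iota_\eps=g_\eps$.
\end{proof}

For kinetic systems $\iota_\eps$ is the reversal $p\mapsto-p$. We will check (A) by
the Trotter--Kato theorem \cite[Thm.\,1.6.1]{EK86}, in the following form. Let
$\mathsf J_\eps:L^2(\pi)\to L^2(\pi_\eps)$ be uniformly bounded linear maps with
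$\|(1-\cL_\eps)^{-1}\mathsf J_\eps g-\mathsf J_\eps(1-\cL)^{-1}g\|\to0$ for a dense
set of $g$. Then $\|P^\eps_t\mathsf J_\eps g-\mathsf J_\eps P_tg\|\to0$ for all $g$,
locally uniformly in $t$. If moreover $\|\mathsf J_\eps g-g_\eps\|\to0$ on $C(S)$,
this gives the first half of (A) and the second condition in \eqref{eq:T}.

\subsection{Hidden variables}

The criterion can fail only because too few variables are observed. The following
construction resembles the Ray--Knight compactification.

\begin{theorem}\label{th:hidden}
Assume only \eqref{eq:T}. Along a subsequence there are a compact metric space
$\widehat S$, a continuous map $q:\widehat S\to S$, and maps
$\widehat\Pi_\eps:S_\eps\to\widehat S$ with $q\circ\widehat\Pi_\eps=\Pi_\eps$, for
which the systems EDP-converge to a Markov system
$(\widehat S,\widehat\pi,\widehat P)$. For the original maps $\Pi_\eps$, the
functionals $\sD_\eps$ then $\Gamma$-converge to
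\[
\sD_0(f)=\inf\big\{\widehat\sD(\widehat f)\ \big|\ \widehat f\text{ is a curve with }
q_\#(\widehat f(t)\widehat\pi)=f(t)\pi\text{ for all }t\big\}.
\]
\end{theorem}

\begin{proof}
Call a uniformly bounded family $(a_\eps)$ \emph{slow} if it satisfies the second
condition in \eqref{eq:T} in place of $(g_\eps)$. The probabilistic formula for
$\omega$ shows that slow families form an algebra. By \eqref{eq:omega} and the
contraction property, $(P^\eps_ta_\eps)$ and $(P_t^{\eps*}a_\eps)$ are slow whenever
$(a_\eps)$ is.

Let $(e_k)$ be dense in $C(S)$. Consider the smallest unital $\mathbb Q$-algebra of
families that contains all $(e_k\circ\Pi_\eps)$ and is closed under $P_t^\eps$ and
$P^{\eps*}_t$ for rational $t$. It consists of countably many slow families
$a^1,a^2,\dots$ with $|a^l_\eps|\le M_l$. Put
\[
\widehat S=S\times\prod\nolimits_l[-M_l,M_l],\qquad
\widehat\Pi_\eps=(\Pi_\eps,a^1_\eps,a_\eps^2,\dots),
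\]
and choose a subsequence along which $(\widehat\Pi_\eps)_\#\pi_\eps$ converges.
Rational polynomials in the $e_k$ and the new coordinates are dense in
$C(\widehat S)$, and their pull-backs lie in our algebra. This gives \eqref{eq:T}.
For rational $t$, the image of such a pull-back under $P^\eps_t$ or $P^{\eps*}_t$ is
some $a^l_\eps$, which converges strongly to the $l$th coordinate. By density and
\eqref{eq:T}, strong limits exist for all continuous functions and all $t$. As in
Step 3 above they define a Markov system, so (A) holds.

If $f_\eps\weak f$ with bounded $\sD_\eps(f_\eps)$, compactness for
$\widehat\Pi_\eps$ provides a lift $\widehat f$ of $f$ with
$\liminf\sD_\eps(f_\eps)\ge\widehat\sD(\widehat f)$. Conversely, a recovery sequence
for any lift converges to $f$.
\end{proof}

\section{The membrane limit with inertia}\label{se:membrane}

We consider a particle of mass $\mu_\eps\to0$ in $[-1,1]$, reflected at the end
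points, with potential $V_\eps$ and friction $1/a_\eps$. In terms of the normalized
momentum its generator is
\[
\cL_\eps=\frac1{\sqrt{\mu_\eps}}\big(p\,\partial_x-V_\eps'\,\partial_p\big)
+\frac1{\mu_\eps a_\eps(x)}\big(\partial_p^2-p\,\partial_p\big).
\]
The invariant measure is $\pi_\eps=w_\eps(x)M(p)\dd x\dd p$, where $w_\eps$ is the
normalized density $\ee^{-V_\eps}$ and $M$ is the standard Gaussian. This is a
kinetic system in which $x$ plays the role of $y$. We also allow $\mu_\eps=0$, which
means $\cL_\eps g=(a_\eps w_\eps g')'/w_\eps$ with Neumann conditions. We observe the
position $x\in S=[-1,1]$.

For each $\eps$, let $V_\eps$ be Lipschitz and let $a_\eps$ and $1/a_\eps$ be bounded.
Outside the layer $[0,\eps]$ we assume that $V_\eps$, $V_\eps'$, $a_\eps$, $1/a_\eps$
are bounded uniformly in $\eps$, and that $V_\eps$ and $a_\eps$ converge almost
everywhere. We denote the limits of $a_\eps$ and $w_\eps$ by $a_0$ and $w_0$. Inside
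the layer we assume only
\[
\int_0^\eps\ee^{-V_\eps}\dd x\to0 .
\]

Write $[g]=g(0^+)-g(0^-)$. The \emph{membrane system} with coefficient
$A\in[0,\infty]$ has the measure $\pi=w_0\dd x$, the form
$\fa(g,g)=\int_{x\ne0}a_0|g'|^2w_0\dd x+A[g]^2$, and
\[
\cR^*(f,\xi)=\int_{x\neq0}\frac{a_0}2|\xi'|^2fw_0\dd x+A\sqrt{f(0^-)f(0^+)}\;\CC^*([\xi]).
\]
For $A=\infty$ the last terms are replaced by the constraint that there is no jump.
This is a reaction-diffusion system in the sense of Section \ref{ss:models}: fold the
interval at $0$ if $A<\infty$, and take a primitive of $w_0$ as the coordinate if
$A=\infty$.

\begin{theorem}[Membrane limit]\label{th:membrane}
Along a subsequence the systems EDP-converge to a membrane system with some
$A\in[0,\infty]$. If in addition
\begin{equation}\label{eq:layer}
\int_0^\eps\frac{\mathrm dx}{a_\eps w_\eps}\to\frac1{A_*}<\infty
\qquad\text{and}\qquad
\mu_\eps\int_0^\eps\frac{a_\eps|V_\eps'|^2}{w_\eps}\dd x\to0,
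\end{equation}
then the whole sequence converges and $A=A_*$.
\end{theorem}

In \cite[Thm.\,4.1]{LMPR17} one has $\mu_\eps=0$, and $a_\eps=\eps a_*(x/\eps)$,
$V_\eps=V_*(x/\eps)$ in the layer. For these coefficients the second integral in
\eqref{eq:layer} is bounded. So their limit persists for every $\mu_\eps\to0$.

\begin{proof}
\textit{Step 1. Testing the resolvent equation:}\ For $g\in C(S)$ let
$f_\eps=(1-\cL_\eps)^{-1}g$. Then $f_\eps$ and $\cL_\eps f_\eps$ are uniformly
bounded, hence so is $\int(\mu_\eps a_\eps)^{-1}|\partial_pf_\eps|^2\dd\pi_\eps$. Put
\[
F_\eps=\int f_\eps M\dd p,\qquad J_\eps(x)=\int_{-1}^x(F_\eps-g)w_\eps\dd x',
\]
and note that $J_\eps(\pm1)=0$. For a Lipschitz function $b$ with $b(\pm1)=0$ let
$k=b/w_\eps$, and let $\psi$ be a primitive of $k/a_\eps$. A direct computation gives
\[
\cL_\eps^*\big(\psi-\sqrt{\mu_\eps}\,pk\big)=b'/w_\eps+(p^2-1)k' .
\]
We pair this with $f_\eps$ and use
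$\int(p^2-1)f_\eps M\dd p=\int p\,\partial_pf_\eps M\dd p$. The result is
\begin{equation}\label{eq:test}
\Big|\int F_\eps b'+\frac{J_\eps b}{a_\eps w_\eps}\dd x\Big|
\le C\sqrt{\mu_\eps}\,\Big[\|b\|_{L^1}
+\Big(\int\frac{a_\eps}{w_\eps}(b'+V_\eps'b)^2\dd x\Big)^{1/2}\Big].
\end{equation}
For $\mu_\eps=0$ this holds trivially with $F_\eps=f_\eps$.

\step{Step 2. The limit outside the layer:}
Since $|J_\eps'|\le Cw_\eps$ and the mass of the layer vanishes, a subsequence of
$J_\eps$ converges uniformly to a Lipschitz function $J$. On each of the intervals
${]{-}1,0[}$ and ${]\eps,1[}$, estimate \eqref{eq:test} shows that $F_\eps$ differs
from a primitive of $J_\eps/(a_\eps w_\eps)$ by $O(\sqrt{\mu_\eps})$ in $L^2$. By the
Gaussian Poincar\'e inequality, also $f_\eps-F_\eps=O(\sqrt{\mu_\eps})$ in $L^2$
there. Hence $f_\eps$ converges strongly, along a further subsequence, to a function
$F$ with
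\[
a_0w_0F'=J\ \text{ for }x\ne0,\qquad J'=(F-g)w_0,\qquad J(\pm1)=0 .
\]
By a diagonal argument and the contraction property, one subsequence serves for all
$g$. The map $R:g\mapsto F$ extends to a contraction on $L^2(\pi)$ with
$\la Rg,g\ra\ge\|Rg\|^2$. It is symmetric because of the symmetry $p\mapsto-p$.

\step{Step 3. The transmission condition:}
Integration by parts gives
\[
0=\la Rg_1,g_2\ra-\la g_1,Rg_2\ra=[F_1]J_2(0)-[F_2]J_1(0).
\]
So all pairs $([F],J(0))$ lie on one line $J(0)=A[F]$ with $A\in\R\cup\{\infty\}$.
Let $\cL_A$ be the self-adjoint operator with this transmission condition. Then
$(1-\cL_A)R$ is the identity. A surjective self-adjoint operator is injective, so
$R=(1-\cL_A)^{-1}$. Now $\la Rg,g\ra\ge\|Rg\|^2$ means $\cL_A\le0$. If $A$ is finite,
evaluating the form at $1_{\{x>0\}}$ gives $A\ge0$.

The first assertion now follows from the Trotter--Kato theorem with
$\mathsf J_\eps g=g\,1_{\{x\notin[0,\eps]\}}$, Corollary \ref{co:flip}, and Theorem
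\ref{th:main}.

\step{Step 4. The value of $A$:}
Assume \eqref{eq:layer} and take $b=1$ near $0$ in \eqref{eq:test}. The right-hand
side tends to $0$, and the integral on the left tends to $-[F]+J(0)/A_*$. So $A=A_*$
for every subsequence.
\end{proof}

\section{From Kramers' equation to reaction}\label{se:reaction}

We return to \eqref{eq:Kramers}. Let $\Omega$ be a bounded Lipschitz domain of volume
$1$, let $\Upsilon$ be a torus or a box of dimension $N$, and let $V$ be Lipschitz
with $\min V=0$. The generator is $m_\Omega\Delta_x+\tau_\eps L_\eps$, with Neumann
conditions in $x$ and
\[
L_\eps=p\cdot\nabla_y-\nabla V\cdot\nabla_p+\gamma_\eps(\eps\Delta_p-p\cdot\nabla_p).
\]
The invariant density is $\varrho_\eps(y)M_\eps(p)$, where $\varrho_\eps$ and $M_\eps$
are the normalized densities $\ee^{-V/\eps}$ and $\ee^{-|p|^2/2\eps}$. By
$\gamma_\eps=\infty$ we mean the overdamped operator
$L_\eps=\eps\Delta_y-\nabla V\cdot\nabla_y$. We put
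\[
\bar\gamma_\eps=\min\{\gamma_\eps,1/\gamma_\eps\}\ \text{ if }\gamma_\eps<\infty,
\qquad\bar\gamma_\eps=1\ \text{ if }\gamma_\eps=\infty .
\]
The sequences $\gamma_\eps\in{]0,\infty]}$ and $\tau_\eps>0$ are arbitrary. After
passing to a subsequence, the limit
\[
\theta=\lim_{\eps\to0}\eps\log(\tau_\eps\bar\gamma_\eps)\in[-\infty,\infty]
\]
exists.

The \emph{wells} at level $\eta>0$ are the connected components of $\{V<\eta\}$ that
meet $\{V=0\}$. There are finitely many by compactness, and their total mass under
$\varrho_\eps$ tends to $1$. If $\{V=0\}$ has finitely many components, then for all
small $\eta$ each well contains exactly one of them.

\begin{theorem}[From Kramers' equation to reaction-diffusion]\label{th:reaction}
Fix any level $\eta>0$ with $\eta\ne\theta$. Along a subsequence the masses of the
wells $W$ converge to numbers $\beta_W$, and the wells with $\beta_W>0$ fall into
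groups $U_0,\dots,U_n$, of total masses $\alpha_0,\dots,\alpha_n$, such that the
following holds.

Observe $(x,j)$ when $y\in U_j$, assigning the remaining points arbitrarily. Then
the systems EDP-converge to the GS for concentrations $c_j=\alpha_jf_j$ given by
\begin{gather*}
\cE(c)=\int_\Omega\sum_jc_j\log\frac{c_j}{\alpha_j}\dd x,\\
\cR^*(c,\xi)=\int_\Omega\sum_j\frac{m_\Omega}2c_j|\nabla\xi_j|^2
+\sum_{j<k}K_{jk}\sqrt{\frac{c_jc_k}{\alpha_j\alpha_k}}\;\CC^*(\xi_k-\xi_j)\dd x,
\end{gather*}
with constants $K_{jk}=K_{kj}\in{[0,\infty[}$. Put
$(Qa)_j=\alpha_j^{-1}\sum_kK_{jk}(a_k-a_j)$. The groups and the constants are
determined by
\begin{equation}\label{eq:K}
\lim_{\eps\to0}\la1_W,(\lambda-\tau_\eps L_\eps)^{-1}1_{W'}\ra
=\frac{\beta_W\beta_{W'}}{\alpha_k}\big((\lambda-Q)^{-1}\big)_{jk}
\end{equation}
for $\lambda>0$ and wells $W\subset U_j$, $W'\subset U_k$.
\end{theorem}

Thus the wells within a group equilibrate instantly, while different groups react at
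finite rates. By Proposition \ref{pr:explicit}, the functionals $\sD_\eps$ and $\sD$
are those built from \eqref{eq:Rkin} and from the cosh potential above. If each group
contains a single minimizer $y_j$ of $V$, our convergence of states amounts to an
energy bound together with narrow convergence to
$\sum_jc_j\dd x\otimes\delta_{(y_j,0)}$, as in \cite{LMPR17}.

We study resolvents, as in the approach to metastability of \cite{LMS25}. The
estimates we need are collected in the next lemma. The use in (b) of test functions
linear in $p$, together with Ne\v cas' inequality, follows \cite{AAMN24}.

\begin{lemma}\label{le:wells}
Let $W$ be a well at level $\eta$.
\begin{enumerate}\itemsep0pt
\item[(a)] If $\theta<\eta$, then $\|\ee^{t\tau_\eps L_\eps}1_W-1_W\|\to0$ locally
uniformly in $t$.
\item[(b)] If $\theta>\eta$, and if $f_\eps$ and $\tau_\eps L_\eps f_\eps$ are
uniformly bounded, then there are bounded constants $c_\eps$ with
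$\|1_W(f_\eps-c_\eps)\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on the torus and drop the index $\eps$. Since $V$ is Lipschitz,
\begin{equation}\label{eq:rho}
c\,\ee^{-V/\eps}\le\varrho\le C\eps^{-N}\ee^{-V/\eps}.
\end{equation}

(a) Choose $\max\{\theta,0\}<\eta'<\eta''<\eta$. We construct uniformly bounded
functions $f$ with
\begin{equation}\label{eq:almost}
f=1_W\ \text{ on }\{H\le\eta'\},\qquad|Lf|\le C\bar\gamma\,1_{\{H\ge\eta'\}} .
\end{equation}
Let $\psi$ be smooth, and equal to $1_W$ and locally constant on a neighborhood of
$\{V\le\eta'\}$. For $\gamma=\infty$, where $H=V$, take $f=\psi$. For $\gamma$ above
a large fixed constant $\gamma_1$ take $f=\psi(y+p/\gamma)$. Then
$Lf=\gamma^{-1}(\eps\Delta\psi-\nabla V\cdot\nabla\psi)$, and \eqref{eq:almost} holds
because $|p|$ is bounded on $\{H\le\eta'\}$. For $\gamma\le\gamma_1$ take
$f=1_W(y)\chi(H)$, with $\chi$ smooth, equal to $1$ below $\eta'$ and to $0$ above
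$\eta''$. The transport term annihilates $f$, so \eqref{eq:almost} holds again.

The set $\{H\ge\eta'\}$ has mass at most $\ee^{-(\eta'-o(1))/\eps}$. Hence
$\|\ee^{t\tau L}f-f\|_{L^1}\le t\tau\|Lf\|_{L^1}\to0$. This proves (a), since all
functions involved are bounded.

(b) Choose $\eta<\theta'<\theta$ and put $\delta=\ee^{-\theta'/\eps}$, so that
$|Lf|\le\bar\gamma\delta$ for small $\eps$. Let $O\Subset W$ be a smooth connected
open set containing $W\cap\{V\le\eta/2\}$. The mass of $W\setminus O$ tends to $0$.
For $\gamma=\infty$ we have $\eps\|\nabla f\|^2\le C\delta$, and the claim follows
from \eqref{eq:rho} and Poincar\'e's inequality on $O$.

Let $\gamma<\infty$ and $F=\int fM\dd p$. We have
$\gamma\eps\|\nabla_pf\|^2=-\la Lf,f\ra\le C\bar\gamma\delta$. The Gaussian
Poincar\'e inequality and the definition of $\bar\gamma$ give
\begin{equation}\label{eq:two}
\|f-F\|^2\le\eps\|\nabla_pf\|^2\le C\delta,\qquad
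(\gamma\eps)^2\|\nabla_pf\|^2\le C\delta .
\end{equation}
For $b\in C_c^\infty(O;\R^N)$ we pair $Lf$ with $\Psi=p\cdot b/\varrho$. The function
\[
G:=\varrho\,(p\cdot\nabla_y-\nabla V\cdot\nabla_p)\Psi
=(p\otimes p):\nabla b+\tfrac1\eps(p\cdot b)(p\cdot\nabla V)-b\cdot\nabla V
\]
satisfies $\int GM\dd p=\eps\Div b$. Therefore
\[
\eps\int F\Div b\dd y
=-\iint\Big[(f-F)G+\gamma\eps\,b\cdot\nabla_pf+(p\cdot b)Lf\Big]M\dd p\dd y .
\]
By \eqref{eq:rho} and \eqref{eq:two}, the right-hand side is at most
$C\ee^{-(\theta'-\eta)/2\eps}\|b\|_{H^1}$ in absolute value. Ne\v cas' inequality
\cite{Nec66} states that $\|F-c\|_{L^2(O)}\le C\|\nabla F\|_{H^{-1}(O)}$, where $c$
is the mean of $F$ over $O$. So $F-c$ is exponentially small in $L^2(O)$. The claim
follows from $\varrho\le C\eps^{-N}$ and \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:reaction}]
The semigroup is the tensor product of $\ee^{tm_\Omega\Delta}$ and
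$\ee^{t\tau_\eps L_\eps}$. Identify $a\in\R^{n+1}$ with $\sum_ja_j1_{U_j}$. By Theorem
\ref{th:main} and Corollary \ref{co:flip} it suffices to prove \eqref{eq:K} and
\begin{equation}\label{eq:goal}
\|\ee^{t\tau_\eps L_\eps}a-\ee^{tQ}a\|\to0\qquad\text{locally uniformly in }t .
\end{equation}
If $\theta<\eta$, both follow from Lemma \ref{le:wells}(a), with one well in each
group and $K=0$. So let $\theta>\eta$.

\step{Step 1. The limit of the resolvents:}
Let $\mathcal X$ be the finite-dimensional space spanned by the $1_W$ with
$\beta_W>0$, with the scalar product given by the weights $\beta_W$. For
$a\in\mathcal X$, Lemma \ref{le:wells}(b) applies to
$(\lambda-\tau_\eps L_\eps)^{-1}a$. Along a subsequence we therefore find linear maps
$G_\lambda$ on $\mathcal X$ with
\[
\|(\lambda-\tau_\eps L_\eps)^{-1}a-G_\lambda a\|\to0 .
\]
This holds first for rational $\lambda>0$, and then for all $\lambda>0$ by the
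resolvent identity. The matrices $\lambda G_\lambda$ are stochastic. They are
self-adjoint because of the symmetry $p\mapsto-p$. Since the convergence is strong,
the $G_\lambda$ satisfy the resolvent identity.

\step{Step 2. Identification of the groups:}
By the resolvent identity, the $G_\lambda$ have a common range $\mathcal U$. They
vanish on $\mathcal U^\perp$ and equal $(\lambda-Q)^{-1}$ on $\mathcal U$, for a
self-adjoint map $Q$ of $\mathcal U$. Hence the orthogonal projection
$E=\lim_{\lambda\to\infty}\lambda G_\lambda$ onto $\mathcal U$ is stochastic. For
$a\in\mathcal U$ we have $|a|\le E|a|$, and both sides have the same mean, so
$|a|\in\mathcal U$. Thus $\mathcal U$ is a sublattice containing the constants. It
therefore consists of the functions that are constant on the sets $U_0,\dots,U_n$ of
some partition of the wells.

\step{Step 3. The reaction coefficients:}
The matrix $Q=\lim_{\lambda\to\infty}\lambda(\lambda G_\lambda-1)|_{\mathcal U}$ has
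nonnegative off-diagonal entries and annihilates the constants. Since it is
self-adjoint, $K_{jk}=\alpha_jQ_{jk}$ is symmetric. Now \eqref{eq:K} follows from
$E1_{W'}=(\beta_{W'}/\alpha_k)1_{U_k}$, and \eqref{eq:goal} follows from the
Trotter--Kato theorem.
\end{proof}

For two wells no subsequence is needed. Suppose that $\{V=0\}$ has exactly two
components, and that the masses of small neighborhoods of them converge to
$\alpha_0,\alpha_1>0$. Let $h>0$ be the infimum of the levels at which both lie in the
same well. Let $W_0,W_1$ be the wells at a level below $h$; another such level changes
them only by sets of vanishing mass. Let $s_\eps$ be $1_{W_1}$, centered and
normalized to $\|s_\eps\|=1$. We define the relaxation time
\[
t_\eps=\inf\big\{t>0\ \big|\ \la s_\eps,\ee^{tL_\eps}s_\eps\ra=1/\ee\big\}.
\]

\begin{corollary}[Two wells, arbitrary friction]\label{co:two}
Let $m_\Upsilon>0$ and let $\gamma_\eps\in{]0,\infty]}$ be arbitrary. The whole
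sequence converges as in Theorem \ref{th:reaction}, with two groups and
$K_{01}=m_\Upsilon$, if and only if
\[
\tau_\eps=(1+o(1))\,\frac{m_\Upsilon}{\alpha_0\alpha_1}\,t_\eps .
\]
Moreover, $\eps\log(t_\eps\bar\gamma_\eps)\to h$.

If $\gamma_\eps=\infty$, $\Upsilon$ is an interval, and $V$ has a unique global
maximum, lying between the wells, then this condition is equivalent to
$\eps\tau_\eps=(1+o(1))\,m_\Upsilon\int_\Upsilon\varrho_\eps^{-1}\dd y$.
\end{corollary}

The last formula is the scaling of \cite[Thm.\,5.2]{LMPR17}, where $\eps\tau_\eps$ is
called $\tau_\eps$.

\begin{proof}
Write $r_\eps(t)=\la s_\eps,\ee^{tL_\eps}s_\eps\ra$. On any time scale with
$\theta>h$, Lemma \ref{le:wells}(b) at a level in ${]h,\theta[}$ gives
\begin{equation}\label{eq:merged}
\int_0^\infty\lambda\ee^{-\lambda t}r_\eps(\tau_\eps t)\dd t\to0
\qquad\text{for all }\lambda>0 .
\end{equation}
Hence $t_\eps<\infty$ for small $\eps$.

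Now take $\tau_\eps=t_\eps$ and apply Theorem \ref{th:reaction}, at a level below
$h$, to an arbitrary subsequence. Since $r_\eps(t_\eps t)\ge1/\ee$ for $t\le1$ and
$|r_\eps|\le1$, relation \eqref{eq:merged} fails for large $\lambda$. So $\theta\le h$,
and by \eqref{eq:K} there are two groups. Whenever there are two groups,
\eqref{eq:goal} gives
\begin{equation}\label{eq:corr}
r_\eps(\tau_\eps t)\to\exp\big({-}K_{01}t/(\alpha_0\alpha_1)\big)
\qquad\text{locally uniformly in }t .
\end{equation}
Taking $t=1$ we find $K_{01}=\alpha_0\alpha_1$. Lemma \ref{le:wells}(a) then excludes
$\theta<h$. These values do not depend on the subsequence. Rescaling time proves that
the condition on $\tau_\eps$ is sufficient. It is necessary by \eqref{eq:corr} and the
definition of $t_\eps$.

In the overdamped case on an interval, choose $\tau_\eps$ in this way and let
$f=(1-\tau_\eps L_\eps)^{-1}1_{W_1}$. It converges strongly to $(a_0,a_1)$ with
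$\alpha_0a_0=m_\Upsilon(a_1-a_0)>0$. The flux
$J=\eps\tau_\eps\varrho_\eps f'$ is the primitive of $(f-1_{W_1})\varrho_\eps$ that
vanishes at the end points. So $|J|\le1$, and $|J|\to\alpha_0a_0$ uniformly near the
maximum of $V$, where the normalized measure $\varrho_\eps^{-1}\dd y$ concentrates.
Integrating $f'$ between points of the two wells at which $f\to a_j$ gives
\[
a_1-a_0+o(1)=\frac{\alpha_0a_0+o(1)}{\eps\tau_\eps}\int_\Upsilon\frac{\mathrm dy}{\varrho_\eps},
\]
which is the last claim.
\end{proof}

\appendix
\section{Evaluation of De Giorgi's functional}\label{app}

Here we prove Proposition \ref{pr:explicit}. We denote the right-hand side of
\eqref{eq:DG} by $\widetilde\sD(f)$ and put $\sfD=\partial_t+\sfT$.

\subsection{The linear equation}

We recall the variational theory, cf.\ \cite{Deg86,AAMN24}. For a bounded time
interval $I$ let
\[
\cV=\{g\in L^2(\pi)\mid\nabla g\in L^2(\pi)\},\qquad
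\cW=\{\varphi\in L^2(I;\cV)\mid\sfD\varphi\in L^2(I;\cV')\}.
\]
Call a function \emph{regular} if it is locally $H^1$ in all variables, up to the
boundary, and constant for large $|p|$. Regular functions are dense in $\cW$, and the
approximation can respect given upper and lower bounds. Indeed, the commutator of
$\sfD$ with a cut-off at $|p|\approx k$ is $O(1/k)$ in $L^2$. After the cut-off we
mollify in $(t,y,p)$. The term $\nabla V\cdot\nabla_p\varphi$ already lies in $L^2$,
and the commutator with $p\cdot\nabla_y$ tends to $0$ in $L^2$ by Friedrichs' lemma.

Since $\sfT$ preserves $\pi$, density gives $\cW\subset C(\bar I;L^2(\pi))$ and the
usual energy identities. It also gives the chain rule
\begin{equation}\label{eq:chain}
\frac{\mathrm d}{\mathrm dt}\int\chi\,G(\varphi,\psi)\dd\pi
=\int G\,\sfD\chi\dd\pi+\la\sfD\varphi,\chi\,\partial_1G\ra+\la\sfD\psi,\chi\,\partial_2G\ra
\end{equation}
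for bounded $\varphi,\psi\in\cW$, smooth $G$, and smooth regular $\chi$. Lions'
existence theorem and the energy identity yield the semigroup $P$. Testing with
negative parts shows that it is positive. Its adjoint belongs to $-\sfT$. The domain
of $\cL$ consists of those $g\in\cV$ for which $\cL g\in L^2(\pi)$ in the weak sense,
and on it $-\la\cL g,g\ra=\fa(g,g)$.

For $a,b\in\cB$, the functions $\varphi(t)=P_{t_i-t}a$ and
$\psi(t)=P^*_{t-t_{i-1}}b$ lie in $\cW$ and satisfy
\begin{equation}\label{eq:phipsi}
\la\sfD\varphi,g\ra=\fa(\varphi,g),\qquad\la\sfD\psi,g\ra=-\fa(\psi,g).
\end{equation}
We put $\xi=\log(\varphi/\psi)$. By \eqref{eq:I}, $\sD(f)$ is the supremum of the sums
$\sum_i\la\xi,f\ra|_{t_{i-1}}^{t_i}$, where $a$ and $b$ may depend on $i$.

We need one algebraic fact. With $\rho=\bn\log(\varphi\psi)$ we have
\begin{equation}\label{eq:cosh}
\begin{aligned}
\bn\varphi\,\bn\frac f\varphi+\bn\psi\,\bn\frac f\psi
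&=2\big(f(z)+f(z')\big)-2\cosh\Big(\frac{\bn\xi}2\Big)\big(f(z)\ee^{\rho/2}+f(z')\ee^{-\rho/2}\big)\\
&\le2\big(\bn\sqrt f\big)^2-\bar f\,\CC^*(\bn\xi),
\end{aligned}
\end{equation}
with equality if $f=\varphi\psi$.

\subsection{The estimate $\sD\le\widetilde\sD$}

Let $(f,v,B)$ satisfy \eqref{eq:CE} and make the integral in \eqref{eq:DG} finite. Then
$fv$ and $\nabla f$ are integrable. By the trace theorem $f(z)$ and $f(z')$ are
integrable for $\kappa\otimes\mathrm dt$, and hence so is $B$.

\step{Step 1. Renormalization:}
Let $\beta$ be smooth and constant for large arguments. We claim that
\begin{equation}\label{eq:renorm}
\iint\Big[\beta(f)\sfD\chi+fv\cdot\sigma\nabla\big(\chi\beta'(f)\big)\Big]\dd\pi\dd t
+\iint B\,\bn\big(\chi\beta'(f)\big)\dd\kappa\dd t=0
\end{equation}
for bounded regular $\chi$ with compact support in $t$ and $p$. By approximation it
suffices to treat smooth $\chi$, and the claim is local. Near $\partial\Omega$ we
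flatten the boundary by a bi-Lipschitz change of $x$ and extend $f$ evenly. The
reflected flux then satisfies the continuity equation across the boundary.

We now argue as in \cite{DL89}. Let $f_k$ and $j_k$ be mollifications of $f$ and
$j=f\sigma v$ in all continuous variables. The commutator with $\sfT$ tends to $0$ in
$L^1_{\rm loc}$, by Friedrichs' lemma for $p\cdot\nabla_y$ and because
$\nabla_pf\in L^1$. We multiply the mollified equation for $f$ by $\chi\beta'(f_k)$ and
integrate with respect to $\pi$. The only term that is quadratic in $\nabla f$ and $j$
satisfies
\[
|\beta''(f_k)\nabla f_k\cdot j_k|\le C\,\frac{|\nabla f_k|^2+|j_k|^2}{f_k}.
\]
By convexity the fraction is bounded by the mollification of the integrable function
$(|\nabla f|^2+|j|^2)/f$, so Vitali's theorem applies. In the jump term,
$\chi\beta'(f_k)$ and its mollification converge boundedly and in $L^1(W^{1,1})$. Hence
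they converge in measure for $\kappa\otimes\mathrm dt$. This proves \eqref{eq:renorm}.

\step{Step 2. Testing with $\log\varphi$:}
Let $\varphi_k\to\varphi$ in $\cW$ be regular, bounded between positive constants, and
equal to $1$ for large $|p|$. In \eqref{eq:renorm} we take $\log\varphi_k$ times a
cut-off in time. Since $\beta(f)\in L^2(\cV)\cap L^\infty$, we have
$\beta(f)/\varphi_k\to\beta(f)/\varphi$ in $L^2(\cV)$. With \eqref{eq:phipsi} we obtain,
for almost all $s<t$,
\begin{align*}
\la\log\varphi,\beta(f)\ra\Big|_s^t
=\int_s^t\!\!\int&\Big[\beta'(f)(\nabla f+fv)\cdot\sigma\nabla\log\varphi
-\beta(f)|\nabla\log\varphi|_\sigma^2\\
&\quad+\beta''(f)f\,v\cdot\sigma\nabla f\,\log\varphi\Big]\dd\pi\dd t'\\
+\int_s^t\!\!\int&\Big[\bn\varphi\,\bn\frac{\beta(f)}\varphi
+B\,\bn\big(\beta'(f)\log\varphi\big)\Big]\dd\kappa\dd t' .
\end{align*}
Choose $\beta(r)=m\beta_1(r/m)$, where $\beta_1$ is concave, equal to $r$ on $[0,1]$,
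and constant on ${[2,\infty[}$. Then $(r\beta')^2\le r\beta$, so the first two terms add
up to at most $\frac14f|v+\nabla\log f|^2_\sigma$. The third term is bounded by
$C1_{\{f\ge m\}}|v||\nabla f|$, and $|v||\nabla f|$ is integrable. Letting $m\to\infty$
gives
\[
\la\log\varphi,f\ra\Big|_s^t\le\int_s^t\Big[\frac14\int f|v+\nabla\log f|_\sigma^2\dd\pi
+\int\Big(\bn\varphi\,\bn\frac f\varphi+B\,\bn\log\varphi\Big)\dd\kappa\Big]\dd t' .
\]
This extends to all $s<t$, since $f$ is weakly continuous with bounded energy and
$\log\varphi$ is bounded and continuous in $L^2(\pi)$.

\step{Step 3. Adding the adjoint estimate:}
The same argument bounds $-\la\log\psi,f\ra|_s^t$ by the same expression with
$(\psi,-v,-B)$ in place of $(\varphi,v,B)$. We add the two estimates and use the
parallelogram law, \eqref{eq:cosh}, and
$B\bn\xi-\bar f\,\CC^*(\bn\xi)\le\bar f\,\CC(B/\bar f)$. This bounds
$\la\xi,f\ra|_{t_{i-1}}^{t_i}$ by the part of the integral in \eqref{eq:DG} over
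$[t_{i-1},t_i]$. Summing over $i$ gives $\sD(f)\le\widetilde\sD(f)$.

\subsection{The estimate $\widetilde\sD\le\sD$}

\textit{Step 1. Tilted curves:}\ Let $f=\varphi\psi$ on $[t_{i-1},t_i]$, and put
\[
v=\nabla\xi,\qquad B=\psi(z)\varphi(z')-\varphi(z)\psi(z')=\bar f\,(\CC^*)'(\bn\xi).
\]
For bounded $\chi\in\cV$ one computes
\[
\fa(\varphi,\chi\psi)-\fa(\psi,\chi\varphi)
=\int fv\cdot\sigma\nabla\chi\dd\pi+\int B\,\bn\chi\dd\kappa .
\]
So \eqref{eq:chain} with $G=\varphi\psi$ gives \eqref{eq:CE} on this interval. With
$G=\varphi\psi\log(\varphi/\psi)$ and $\chi=1$ it gives
\[
\frac{\mathrm d}{\mathrm dt}\la\xi,f\ra
=\int f|v|^2_\sigma\dd\pi+\int B\,\bn\xi\dd\kappa+2\fa(\varphi,\psi).
\]
By the product rule and the equality case of \eqref{eq:cosh}, we have
$2\fa(\varphi,\psi)=2\fa(\sqrt f,\sqrt f)-\cR^*(f,\xi)$. By Fenchel's equality, the
right-hand side above is therefore the integrand of \eqref{eq:DG}. In view of
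\eqref{eq:product}, summing over $i$ gives $\widetilde\sD(f^\zeta)\le\sD(f^\zeta)$ for
every tilt $\zeta$.

\step{Step 2. General curves:}
Let $\sD(f)<\infty$. We apply Lemma \ref{le:dual}(d) on finer and finer partitions,
with functions $e_k$ that are $L^1$-dense in the unit ball of $L^\infty(\pi)$. By Lemma
\ref{le:dual}(a),(c), this gives tilted curves $f^N$ with $\sJ(f^N)\le\sJ(f)$ and
$f^N(t)\weak f(t)$ in $L^1(\pi)$ for all $t$. Then \eqref{eq:2J} and lower
semicontinuity of $\cE$ give $\limsup\sD(f^N)\le\sD(f)$.

Let $(v^N,B^N)$ be the fluxes from Step 1. The $f^N$ are uniformly integrable because
their energies are bounded. By the Cauchy--Schwarz inequality, so are $f^Nv^N$ and
$\nabla f^N$. Along a subsequence all three converge weakly in $L^1$, and hence so do
the traces of $f^N$ in $L^1(\kappa\otimes\mathrm dt)$. The inequality
$\lambda|B|\le\bar f\,\CC(B/\bar f)+\bar f\,\CC^*(\lambda)$ for $\lambda>0$ then shows
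that the $B^N$ are uniformly integrable as well.

Equation \eqref{eq:CE} is linear in $(f,fv,B)$ and passes to the limit. The integrands
in \eqref{eq:DG} are nonnegative, convex, and lower semicontinuous functions of
$(f,fv,\nabla f)$ and of $(f(z),f(z'),B)$. Hence
$\widetilde\sD(f)\le\limsup\sD(f^N)\le\sD(f)$, which completes the proof of Proposition
\ref{pr:explicit}.\qed

\end{document}
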